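# Greedy Green sequences are optimally distributed in every dimension d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed Riemannian manifold of dimension $d\ge2$, place each new point at a minimum of the Green potential of the previous points. We prove that, for every $N$, the first $N$ points are within $CN^{-1/d}$ of the volume measure in the $\infty$-Wasserstein distance. For $d=2$ this removes the logarithm from the $W_2$ bound of Brown and Steinerberger, answering their question. We also prove that on a surface the greedy energy is within $O(N)$ of the minimal energy. The proof replaces each point by the capacitary measure of a level set of the Green function. It then uses the orthogonality of the equilibrium potentials of successive obstacles.

## 1. Introduction

Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$ and volume $1$. Let $G$ be its mean-zero Green function, so $-\Delta G(\cdot,y)=\delta_y-1$. For a sequence $(x_k)$ in $M$ put
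$$V_k=\sum_{i\le k}G(\cdot,x_i),\qquad \nu_N=\frac1N\sum_{i\le N}\delta_{x_i}.$$
For $b\ge0$, call the sequence **$b$-greedy** if
$$V_{k-1}(x_k)\le \min_M V_{k-1}+b\,k^{1-2/d}\qquad\text{for all }k\ge1 .$$
The case $b=0$ is the usual greedy (Leja) algorithm, with ties broken arbitrarily. Allowing $b>0$ covers approximate minimization and any finite set of distinct starting points.

### Previous results

**Transport.** Brown and Steinerberger [BS, Theorem 3] proved that greedy sequences satisfy
$$W_2(\nu_N,\mathrm{vol})\lesssim\begin{cases}N^{-1/2}\sqrt{\log N},&d=2,\\ N^{-1/d},&d\ge3.\end{cases}$$
They left open whether the logarithm is necessary. Their proof uses Steinerberger's Green–Wasserstein inequality [St], and Gwóźdź [G1] showed that the logarithm cannot be removed from that inequality. I know of no bound of optimal order for greedy Green sequences in $W_p$ with $p>2$, or for their covering radius, in any dimension $d\ge2$. The optimal $W_\infty$ rate is known for a specially constructed digital sequence in the cube [G2].

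**Energy.** On the unit sphere $\mathbb S^2$ let $E_N=-\sum_{i\ne j\le N}\log|x_i-x_j|$ and $I=\frac12-\log2$. The minimum over all configurations is $IN^2-\frac12N\log N+O(N)$. For greedy sequences, Bilyk, Mastrianni, Matzke and Steinerberger [BMMS] proved $E_N\le IN^2+O(N)$. Bilyk, Kryvonos, Matzke and Saff [BKMS] improved this in 2026 to
$$E_N\le IN^2-cN\log N$$
with a small $c>0$. They also proved that greedy Green points are $cN^{-1/d}$-separated on every $M$.

The one-dimensional problem behaves differently, because a logarithmic loss is unavoidable there [Gr]. See [De, Ci] for recent work on it.

### New results

**Theorem 1.** There is $C=C(M,b)$ such that every $b$-greedy sequence satisfies the following for all $N\ge2$.

(a) $W_\infty(\nu_N,\mathrm{vol})\le CN^{-1/d}$.

(b) If $d=2$, then $\Big|\sum_{i\ne j\le N}G(x_i,x_j)+\dfrac{N\log N}{4\pi}\Big|\le CN$.

(c) $\min_M V_N\ge -CN^{1-2/d}(\log N)^6$.

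Every $N$-point set has $W_1(\nu_N,\mathrm{vol})\ge cN^{-1/d}$. So (a) gives the optimal order of $W_p$ for all $1\le p\le\infty$ and all $d\ge2$. It also gives the optimal covering radius $O(N^{-1/d})$ and, on spheres, cap discrepancy $O(N^{-1/d})$.

Part (b) matches Elkies' lower bound for arbitrary configurations [La, Ch. VI] up to $O(N)$. On $\mathbb S^2$ we have $2\pi G(x,y)=-\log|x-y|-I$, so (b) says
$$E_N=\big(\tfrac12-\log2\big)N^2-\tfrac12N\log N+O(N).$$

Since $V_N$ has mean zero, $\|V_N\|_1\le2|\min V_N|$. Thus (c) gives, for $F\in C^2(M)$,
$$\Big|\int F\,d\nu_N-\int F\,d\mathrm{vol}\Big|\le CN^{-2/d}(\log N)^6\,\|\Delta F\|_\infty .$$
I do not claim that the exponent $6$ is sharp. The theorem concerns $G$ itself, whereas [BS] also allows kernels that are only spectrally comparable to $G$.

Parts (a) and (b) follow from a pointwise bound on the electric field.

**Theorem 2.** There are $\gamma,C,N_0$, depending only on $M$ and $b$, with the following property. Put $\gamma_N=\gamma+\frac1{4\pi}\log N$ if $d=2$, and $\gamma_N=\gamma N^{1-2/d}$ if $d\ge3$. Then every $b$-greedy sequence satisfies
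$$\Big\|\nabla\sum_{i\le N}\big(G(\cdot,x_i)\wedge\gamma_N\big)\Big\|_\infty\le CN^{1-1/d}\qquad(N\ge N_0).$$

### Method and credit

The starting point is the obstacle renormalization that Talwai and Simchi-Levi [TS] introduced for nonparametric regression. They replace a point $x$ by the obstacle $\{G(x,\cdot)\ge\gamma\}$, and $G(x,\cdot)$ by the finite-energy function $G(x,\cdot)\wedge\gamma$. Points then have positive capacity, and Hilbert space methods apply.

We apply this to greedy points and use the order in which the obstacles arrive. The equilibrium potentials of the obstacles, each taken with all later obstacles grounded, are pairwise orthogonal. Bessel's inequality then shows that the total potential is almost subharmonic (Section 4). If the potential had a deep well, greediness would force all recent nearby points into equally deep wells. These would have too much capacity for an almost subharmonic function (Section 5).

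Several ingredients have earlier sources. Smearing of Coulomb charges goes back to Onsager. Obstacle problems are used for Coulomb ground states in [LRY]. The orthogonality is the one behind Hadamard's variational formula and the Markov property of the free field. The passage from a bounded field to a bounded transport follows the idea of Laczkovich and of Sodin and Tsirelson [ST].

## 2. Rescaling and obstacles

For bounded $N$, Theorem 1 is immediate, because $G$ is bounded below and $\min V_k\le0$. So fix a large $N$. Constants $c,C$ depend only on $M$ and $b$ unless indicated otherwise.

Multiply all distances by $L=N^{1/d}$. **From now on distance, volume, $\nabla$ and $\Delta$ refer to the rescaled manifold**, which has volume $N$. Write $\varrho_x=\operatorname{dist}(x,\cdot)$ and $\|\cdot\|=\|\cdot\|_\infty$. Put
$$K=N^{2/d-1}G-c_N,$$
where $c_N=\frac1{4\pi}\log N$ if $d=2$ and $c_N=0$ otherwise. Then $-\Delta K(\cdot,y)=\delta_y-1/N$. For $k\le N$, the point $x_k$ minimizes $\sum_{i<k}K(\cdot,x_i)$ up to an error $b$.

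We use the following standard facts on closed manifolds (see [Au, Gri]). All constants are uniform in $N$.

**(F1)** $K(x,y)\to+\infty$ uniformly as $\operatorname{dist}(x,y)\to0$. On $B(y,1)$, the function $K(\cdot,y)$ is at least $-C$ and has integral at most $C$. If $\operatorname{dist}(x,y)\ge a>0$, then $K\le C_a$ and $|\nabla K|\le C_a$. This is the rescaled form of the usual estimates for the singularity of $G$.

**(F2)** Put $v(\rho)=\min(\rho,L)^d$. Then $\operatorname{vol}B(x,\rho)\asymp v(\rho)$, and for all $t>0$ the heat kernel satisfies
$$\frac{c}{v(\sqrt t)}e^{-C\operatorname{dist}(x,y)^2/t}\le e^{t\Delta}(x,y)\le\frac{C}{v(\sqrt t)} .$$

**(F3)** $\Delta\varrho_x^2\le C_0$ on $M$ in the sense of distributions, for some $C_0\ge1$. Also $\Delta\varrho_x^2\ge1$ on $B(x,1)$, since $N$ is large.

**(F4)** $\|\nabla\psi\|^2\le C\|\psi\|\,\|\Delta\psi\|$. This inequality is scale invariant.

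**(F5)** If $\psi\ge0$ is subharmonic on $B(x,\rho)$ and $\rho\le\operatorname{diam}M$, then $\psi(x)$ is at most $C$ times the mean of $\psi$ over that ball.

The first lemma is in [BKMS] for $b=0$.

**Lemma 3.** There is $a=a(M,b)\in(0,\frac14]$ such that $\operatorname{dist}(x_i,x_k)\ge4a$ for $i<k\le N$.

*Proof.* Let $V=\sum_{j<k}K(\cdot,x_j)$. The function $V-K(\cdot,x_i)-\varrho_{x_i}^2$ is superharmonic on $B(x_i,1)$. It is at least $\min V-C$ on the boundary, hence also inside. If $x_k\in B(x_i,1)$, this gives
$$\min V+b\ge V(x_k)\ge\min V-C+K(x_k,x_i).$$
Now apply (F1). ∎

Let $B_k$ be the closed ball of radius $a$ about $x_k$. Fix $\gamma=\gamma(M,b)>0$ so large that the obstacle $\{K(\cdot,x_k)\ge\gamma\}$ lies in $B_k$. Define
$$K_k=K(\cdot,x_k)\wedge\gamma,\qquad m_k=\tfrac1N-\Delta K_k .$$
By (F1), $K_k$ is $C$-Lipschitz. It is the minimum of two functions satisfying $\Delta\psi\le1/N$, so $m_k\ge0$. Thus $m_k$ is a probability measure supported on the obstacle. It is the analogue on a closed manifold of the normalized capacitary measure in [TS].

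For $0\le k\le N$ put
$$U_k=\sum_{i\le k}K_i,\qquad \mu_k=\sum_{i\le k}m_i,\qquad\text{so that}\qquad-\Delta U_k=\mu_k-\frac kN .$$

**Lemma 4.** For $1\le k\le N$, we have $U_{k-1}\le\min_M U_{k-1}+C$ on $B_k$.

*Proof.* With $V$ as above, $U_{k-1}=V\ge\min V$ outside $\bigcup_{i<k}B_i$. For $i<k$, the function $U_{k-1}-\varrho_{x_i}^2$ is superharmonic on $B(x_i,2a)$, and the boundary of this ball meets no $B_j$. Hence $U_{k-1}\ge\min V-1$ on all of $M$.

On $B(x_k,2a)$, the function $V-\min V$ is nonnegative and has Laplacian bounded by $1$. It is at most $b$ at the centre. By Harnack's inequality it is at most $C$ on $B_k$. ∎

Greediness is used below only through these two lemmas.

## 3. The potential at each scale

For $\ell\ge1$ put
$$\mathcal L_\ell=\ell^{-2}-\Delta,\qquad Y_\ell=\mathcal L_\ell^{-1}=\int_0^\infty e^{-t/\ell^2}e^{t\Delta}\,dt,\qquad S_\ell=\ell^{-2}Y_\ell .$$
These operators commute. The operator $S_\ell$ preserves positivity and constants. Since $\Delta S_\ell\psi=\ell^{-2}(S_\ell\psi-\psi)$, (F4) gives
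$$\|\nabla S_\ell\psi\|\le C\|\psi\|/\ell.\tag{1}$$

We often use the maximum principle in the following form. If $\xi\in H^1(M)$ is continuous and $\mathcal L_\ell\xi\le0$ on $\{\xi>0\}$, then $\xi\le0$. To see this, test against $(\xi-\varepsilon)_+$.

Define
$$f_k^\ell=U_k-S_\ell U_k=Y_\ell\mu_k-\frac kN\ell^2 .\tag{2}$$
The resolvent identity gives, for $\ell\ge r$,
$$f_k^\ell-f_k^r=S_rU_k-S_\ell U_k=\big(1-r^2/\ell^2\big)S_rf_k^\ell .\tag{3}$$

Let $\theta\in(0,\frac1{14}]$, to be chosen in Section 5, and set
$$\varphi(\ell)=(1+\theta\log\ell)^6\max(1,\ell/L)^\theta .$$
Then $\varphi$ is increasing, and $\varphi(t\ell)\le t^{7\theta}\varphi(\ell)$ for $t\ge1$. Define
$$A=\max_{0\le k\le N}\ \sup_{\ell\ge1}\ \frac{\|f_k^\ell\|}{\varphi(\ell)} .$$
The supremum is attained, because $\|f_k^\ell\|$ is continuous and bounded in $\ell$, while $\varphi(\ell)\to\infty$. Our goal is to bound $A$ independently of $N$, so in Sections 4 and 5 we may assume $A\ge1$.

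By (3), $S_\ell U_k-S_{2\ell}U_k=\frac34S_\ell f_k^{2\ell}$. Sum this over the scales $2^j\ell$, using (1) and $7\theta\le\frac12$. We obtain
$$\|\nabla S_\ell U_k\|\le CA\varphi(\ell)/\ell.\tag{4}$$
Since $U_k=f_k^\ell+S_\ell U_k$, it follows that
$$\operatorname*{osc}_{\overline B(x,\ell)}U_k\le C_1A\varphi(\ell),\qquad \operatorname*{osc}_MU_k\le C_1A\varphi(L),\tag{5}$$
for some $C_1\ge1$. The constants in (4) and (5) do not depend on $\theta$.

Finally, let $g_k^\ell$ solve the classical obstacle problem for $\mathcal L_\ell$ with the Lipschitz obstacle $-f_k^\ell$ [KS]. Thus $g_k^\ell\in H^1(M)$ is continuous, $g_k^\ell\ge-f_k^\ell$, and $\mathcal L_\ell g_k^\ell\ge0$. Moreover $\mathcal L_\ell g_k^\ell=0$ where $g_k^\ell>-f_k^\ell$. Putting $u_k^\ell=f_k^\ell+g_k^\ell$, we have
$$f_k^\ell=u_k^\ell-g_k^\ell,\qquad u_k^\ell\ge0,\quad g_k^\ell\ge0,\qquad \mathcal L_\ell u_k^\ell=\mu_k-\frac kN\ \text{ on }\{u_k^\ell>0\}.\tag{6}$$
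So $u_k^\ell$ measures how far $f_k^\ell$ is from being a subsolution.

## 4. The potential is almost subharmonic

**Proposition 5.** Let $\Theta\ge1$, $1\le R\le\Theta L$ and $0\le T\le N$. Then
$$\|u_T^R\|\le C_\Theta\,(1+\log R)^3\sqrt{A\varphi(R)} .$$

*Proof.* In this proof constants may depend on $\Theta$. Write
$$u=u_T^R,\qquad\Lambda=1+\log R,\qquad D=A\varphi(R)\ge1 .$$
Since $d\ge2$, we have $R^2/N\le\Theta^2L^{2-d}\le C$.

**Step 1: two kernel bounds.** Let $\beta$ be the indicator of a ball of radius $\rho\in[1,\operatorname{diam}M]$, divided by the volume of the ball. By (F2), $e^{t\Delta}\beta\le C\min(\rho^{-d},\,t^{-d/2}+1/N)$. Integrating in $t$ gives
$$Y_R\beta\le C\Lambda\rho^{2-d}.\tag{7}$$

Let $\chi_k$ be a smooth cutoff that equals $1$ near $B_k$, is supported in $B(x_k,2a)$, and has $C^2$ norm at most $C$. Then $\chi_kK_k$ is bounded by $C$. Also $\mathcal L_R(\chi_kK_k)-m_k$ is a function bounded by $C$ and supported in $B(x_k,1)$. So (7) gives
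$$0\le Y_Rm_k\le C\Lambda.\tag{8}$$

**Step 2: domination by equilibrium potentials.** Let $Z_k=\bigcup_{k<j\le T}B_j$. For $1\le k\le T$, let $p_k$ be the continuous function with
$$p_k=1\text{ on }B_k,\qquad p_k=0\text{ on }Z_k,\qquad\mathcal L_Rp_k=0\text{ off }Z_{k-1}.$$
Then $0\le p_k\le1$. Off $B_k$, the function $p_k$ solves the equation wherever it is positive. Hence $\mathcal L_Rp_k\le0$ off $B_k$, and in particular $p_k$ is subharmonic there. We claim that
$$u\le C\Lambda\sum_{k=1}^Tp_k.\tag{9}$$

Let $H_k\ge0$ be the continuous function that equals $u$ on $Z_k$ and satisfies $\mathcal L_RH_k=0$ elsewhere. In particular $H_T=0$. Put $w=U_{k-1}-\min U_{k-1}\ge0$ and
$$\xi=u-H_k-w-Y_Rm_k .$$
The set $\{\xi>0\}$ lies in $\{u>0\}\setminus Z_k$. On it, (6) gives
$$\mathcal L_R\xi=(\mu_T-\mu_k)-\frac{T-k+1}N-R^{-2}w\le0,$$
because $\mu_T-\mu_k$ is supported on $Z_k$. Hence $\xi\le0$.

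By Lemma 4 and (8), it follows that $H_{k-1}-H_k=u-H_k\le C\Lambda$ on $B_k$. The difference $H_{k-1}-H_k$ vanishes on $Z_k$ and is annihilated by $\mathcal L_R$ off $Z_{k-1}$. Therefore
$$H_{k-1}-H_k\le C\Lambda p_k\quad\text{on }M.$$
Also $u\le H_0$, because $\mathcal L_R(u-H_0)=-T/N\le0$ on $\{u>H_0\}$. Summing over $k$ proves (9).

**Step 3: orthogonality.** Let $\mathcal E(\psi,\psi')=\int(\nabla\psi\cdot\nabla\psi'+R^{-2}\psi\psi')$. If $j<k$, then $p_j$ vanishes on $Z_{k-1}$, which supports $\mathcal L_Rp_k$. So
$$\mathcal E(p_j,p_k)=0\qquad(j\ne k).$$
By the Dirichlet principle, $\mathcal E(p_k,p_k)\le\mathcal E(\chi_k,\chi_k)\le C$. For $\beta$ as in Step 1, Bessel's inequality gives
$$\sum_k\Big(\int p_k\beta\Big)^2=\sum_k\mathcal E(p_k,Y_R\beta)^2\le C\int\beta\,Y_R\beta\le C\Lambda\rho^{2-d}.\tag{10}$$

Fix $x\in M$ and put $\rho_k=1+\operatorname{dist}(x,x_k)$. For dyadic $\rho\ge4$, consider the indices with $\rho\le\rho_k<2\rho$. For these, $p_k$ is subharmonic on $B(x,\rho/2)$. By (F5) and (10), the sum of $p_k(x)^2$ over them is at most $C\Lambda\rho^{2-d}$. By Lemma 3, at most $C$ indices have $\rho_k<4$. Summing over $O(\Lambda)$ dyadic scales, we get
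$$\sum_{k:\ \operatorname{dist}(x,x_k)\le2R}\rho_k^{d-2}\,p_k(x)^2\le C\Lambda^2 .\tag{11}$$

**Step 4: blocks of indices.** For $0\le j\le J=\lfloor\log_2R\rfloor$ put
$$\ell_j=2^{-j}R,\qquad n_j=\big\lceil4C_0C_1DN/\ell_j^2\big\rceil .$$
Since $\ell_J<2$, we have $n_J\ge N$. So $\{1,\dots,T\}$ is partitioned into the blocks
$$I_0=\{k:T-k<n_0\},\qquad I_j=\{k:n_{j-1}\le T-k<n_j\}\quad(1\le j\le J).$$
Assign the scale $\ell=R$ to $I_0$, and the scale $\ell=\ell_{j-1}$ to $I_j$ for $j\ge1$. Every block $I$, with its scale $\ell$, satisfies $|I|\ell^2/N\le CD$.

Fix a nonempty block $I$ and let $\sigma=\|\sum_{k\in I}p_k\|$. We will show that
$$\sigma\le C\Lambda\sqrt D.\tag{12}$$
There are $O(\Lambda)$ blocks, so (9) and (12) prove the proposition.

Let $x$ attain $\sigma$. Call $k\in I$ *near* if $\operatorname{dist}(x,x_k)\le2\ell$, and *far* otherwise.

*Near indices.* For near $k$ we have $\rho_k\le3\ell$. Integrating the lower bound in (F2) over $\rho_k^2\le t\le2\rho_k^2$ gives $Y_\ell m_k(x)\ge c\rho_k^{2-d}$. Since $I$ is an interval of integers, (2) yields
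$$\sum_{\rm near}\rho_k^{2-d}\le C\sum_{k\in I}Y_\ell m_k(x)\le C\Big(\frac{|I|\ell^2}N+2D\Big)\le CD .$$
By Cauchy–Schwarz and (11), $\sum_{\rm near}p_k(x)\le C\Lambda\sqrt D$.

*Far indices.* Let $p=\sum_{\rm far}p_k$. Then $0\le p\le\sigma$, and $\mathcal L_Rp\le0$ on $B=B(x,\ell)$. To prove (12), it remains to show $p(x)\le(1-c)\sigma$.

If $I=I_0$, then $\ell=R$, and we use the barrier
$$\omega=\frac{C_0+\varrho_x^2/R^2}{C_0+1}.$$
By (F3), $\mathcal L_R\omega\ge0$, and $\omega=1$ on $\partial B$. Hence $p(x)\le\sigma\omega(x)=\sigma C_0/(C_0+1)$.

If $I=I_j$ with $j\ge1$, put $s=\max I$ and $h=(T-s)/N$. Then $h\ell^2\ge4C_0C_1D$, and $p$ vanishes on the nonempty set $Z_s$. The function $F=U_T-U_s$ satisfies $\Delta F=h$ off $Z_s$. Hence
$$\omega=\frac{\varrho_x^2}{\ell^2}+\frac{C_0}{h\ell^2}\Big(\max_{\overline B}F-F\Big)$$
is superharmonic on $B\setminus Z_s$. It is nonnegative on $\overline B$ and at least $1$ on $\partial B$. So $p\le\sigma\omega$ on $B$. By (5), $\omega(x)\le 2C_0C_1D/(h\ell^2)\le\frac12$.

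This proves (12) and the proposition. ∎

## 5. There are no deep wells

**Proposition 6.** There are $\theta$ and $A_0$, depending only on $M$ and $b$, such that $A\le A_0$.

*Proof.* We choose constants in the following order.

1. Take $\kappa$ large, depending only on $M$ and $b$, and put $\delta=\kappa^{-d-1}$.
2. Take $\theta\in(0,\frac1{14}]$ with $\kappa^{14\theta}\le1+\delta$.
3. Put $\Theta=\kappa^2C_1^{1/\theta}$.
4. Take $A_0$ large in terms of all of these.

Unsubscripted constants below do not depend on these choices. Suppose that $A>A_0$.

Choose $T,r,z$ with $|f_T^r(z)|=A\varphi(r)$. Put $D=A\varphi(r)\ge A$ and $R=\kappa^2r$. Since $\|f_T^r\|\le\operatorname{osc}_MU_T$, (5) gives $\varphi(r)\le C_1\varphi(L)$. Hence $r\le C_1^{1/\theta}L$ and $R\le\Theta L$.

For $r\le\ell\le R$ we have $A\varphi(\ell)\le(1+\delta)D$. Also $(1+\log\ell)^3\le\theta^{-3}\sqrt{\varphi(\ell)}$, so Proposition 5 gives
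$$\|u_k^\ell\|\le C_\Theta\theta^{-3}A^{-1/2}\cdot A\varphi(\ell).$$
For $A_0$ large we therefore have, on all of $M$,
$$-(1+\delta)D\le f_k^\ell\le u_k^\ell\le\delta D\qquad(0\le k\le N,\ \ r\le\ell\le R).\tag{13}$$
In particular $0\le g_k^\ell\le2D$ in this range, and $f_T^r(z)=-D$.

By (2), $Tr^2/N\ge D$. Also $r^2/N\le\Theta^2\le\delta D$ for $A_0$ large. So there is an integer $s\in[0,T)$ with
$$\delta D\le\frac{T-s}N\,r^2\le2\delta D.\tag{14}$$
Since $\mu_k$ increases with $k$, (2) and (14) give
$$f_j^r\le f_k^r+2\delta D\qquad(s\le j\le k\le T).\tag{15}$$

**Step 1: the averages of $g$ are small at $z$.** Let $s\le k\le T$ and $2r\le\ell\le R$. By (15), $f_k^r(z)\le-(1-2\delta)D$. By (3) and (13),
$$(1-r^2/\ell^2)\,S_rf_k^\ell(z)=f_k^\ell(z)-f_k^r(z)\ge-3\delta D .$$
Using $g_k^\ell=u_k^\ell-f_k^\ell$, we obtain
$$S_rf_k^\ell(z)\ge-4\delta D,\qquad S_rg_k^\ell(z)\le5\delta D.\tag{16}$$

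**Step 2: they remain small near $z$.** We claim that
$$S_rg_k^R\le D/4\quad\text{on }B(z,2\kappa r),\qquad s\le k\le T.\tag{17}$$
Put $\psi=S_rg_k^R\ge0$, and suppose $\psi(y)>D/4$ for some $y\in B(z,2\kappa r)$. By (1), $\psi\ge D/8$ on $B(y,cr)$. Since $\mathcal L_R\psi\ge0$, we have $\psi\ge e^{-t/R^2}e^{t\Delta}\psi$ for all $t>0$. Take $t=(\kappa r)^2$ and apply (F2):
$$\psi(z)\ge cD\,\frac{v(cr)}{v(\kappa r)}\ge c\kappa^{-d}D .$$
But (16) gives $\psi(z)\le5\kappa^{-d-1}D$. For large $\kappa$ this is a contradiction, so (17) holds.

**Step 3: recent nearby points lie in deep wells.** Suppose $s<k\le T$ and $B_k$ meets $B(z,\kappa r)$. We claim that
$$g_s^{6r}\ge D/2\quad\text{on }B_k.\tag{18}$$
Let $y\in B_k\subset B(z,2\kappa r)$. By Lemma 4, $U_{k-1}(y)\le U_{k-1}(z)+C$. By (3),
$$U_{k-1}=f_{k-1}^r+(1-\kappa^{-4})S_rf_{k-1}^R+S_RU_{k-1}.$$
We compare the terms at $y$ and at $z$:

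- By (15), $f_{k-1}^r(z)\le-(1-2\delta)D$.
- By (13), $S_rf_{k-1}^R(z)\le\delta D$.
- By (6) and (17), $S_rf_{k-1}^R(y)\ge-D/4$.
- By (4), $|S_RU_{k-1}(y)-S_RU_{k-1}(z)|\le CD/\kappa$.

Therefore
$$f_{k-1}^r(y)\le-\big(\tfrac34-3\delta-C/\kappa\big)D+C .$$
By (3), (13) and (15),
$$f_s^{6r}\le f_s^r+\delta D\le f_{k-1}^r+3\delta D.$$
So $f_s^{6r}(y)\le-D/2$ when $\kappa$ and $A_0$ are large. Since $g_s^{6r}\ge-f_s^{6r}$, (18) follows.

**Step 4: these wells have too much capacity.** Write $Y=Y_{6r}$ and $\mu_T-\mu_s=\mu'+\mu''$, where $\mu'$ is the sum of the $m_k$ over the indices in Step 3. Then $\mu''\ge0$ is supported outside $B(z,\kappa r)$. By (2),
$$Y\mu'+Y\mu''=36\,\frac{T-s}N\,r^2+f_T^{6r}-f_s^{6r}.$$
By (13) and (14), the right side is at most $(1+74\delta)D\le2D$ everywhere. Apply $S_r$, evaluate at $z$, and use (13), (14) and (16):
$$S_rY\mu'(z)+S_rY\mu''(z)\ge(36-4-1)\,\delta D=31\delta D.\tag{19}$$

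On the support of $\mu'$, (18) gives $Y\mu'\le2D\le4g_s^{6r}$. By the maximum principle, $Y\mu'\le4g_s^{6r}$ everywhere. So by (16),
$$S_rY\mu'(z)\le20\delta D.\tag{20}$$

For $\mu''$, use the barrier
$$\omega=\exp\Big(\eta\sqrt{1+\varrho_z^2/(6r)^2}\Big),\qquad \eta=\frac1{2C_0}.$$
By (F3) and the chain rule,
$$\Delta\omega\le(\eta C_0/2+\eta^2)(6r)^{-2}\omega\le(6r)^{-2}\omega.$$
Thus $\mathcal L_{6r}\omega\ge0$. Also $\mathcal L_r\omega\ge\omega/(2r^2)$, which gives $S_r\omega\le2\omega$.

On the support of $\mu''$ we have $\omega\ge e^{\eta\kappa/6}$. By the maximum principle, $Y\mu''\le2De^{-\eta\kappa/6}\omega$ everywhere. Hence, for large $\kappa$,
$$S_rY\mu''(z)\le4e^{\eta}e^{-\eta\kappa/6}D\le\kappa^{-d-1}D=\delta D.\tag{21}$$
The bounds (20) and (21) contradict (19). ∎

## 6. Proofs of the theorems

### Theorem 2

By Proposition 6 and (5), $U_N$ has oscillation at most $C$ on every unit ball. Fix $x$, and subtract from $U_N$ the functions $K_i$ with $x_i\in B(x,2)$. There are at most $C$ of these, and each is $C$-Lipschitz. On $B(x,1)$, the remainder has bounded oscillation and Laplacian bounded by $1$. The interior gradient estimate bounds its gradient at $x$. Hence
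$$\|\nabla U_N\|\le C.\tag{22}$$
Undoing the rescaling gives Theorem 2. ∎

### Theorem 1(a)

Since $-\Delta U_N=\mu_N-1$, (22) gives, for every Lipschitz function $\chi$,
$$\int\chi\,d\mu_N\le\int\chi+C\int|\nabla\chi|.\tag{23}$$

Let $\rho$ be a large constant; we may assume $\rho\le L$. Let $X$ be a maximal $\rho$-separated subset of $M$. For a nonempty closed set $E$, write $E^t$ for its closed $t$-neighbourhood, and put
$$X'=X\setminus E^{3\rho},\qquad X''=X'\cap E^{6\rho},\qquad\chi=\min\Big\{1,\Big(\frac{\operatorname{dist}(\cdot,X')}\rho-1\Big)_+\Big\}.$$
If $X'$ is empty, take $\chi\equiv1$.

Then $\chi=1$ on $E$. If $\chi(x)>0$, then a nearest point of $X$ to $x$ is not in $X'$, so $x\in E^{4\rho}$. If $0<\chi(x)<1$, then $x$ is within $2\rho$ of a point of $X'$, and this point lies in $X''$. Therefore
$$\int|\nabla\chi|\le C\rho^{d-1}|X''|.$$
The balls $B(y,\rho/2)$ with $y\in X''$ are disjoint and lie in $E^{7\rho}$, and $\chi$ vanishes on them. Therefore
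$$\int\chi\le\operatorname{vol}(E^{7\rho})-c\rho^d|X''| .$$

For $\rho$ large enough, (23) now gives $\mu_N(E)\le\operatorname{vol}(E^{7\rho})$ for every closed set $E$. Both measures have mass $N$. By Strassen's theorem [Str], they have a coupling supported on pairs of points at distance at most $7\rho$. Moving each $m_k$ to $\delta_{x_k}$ adds at most $a$ to this distance. In the original metric,
$$W_\infty(\nu_N,\mathrm{vol})\le(7\rho+a)N^{-1/d}.\qquad∎$$

### Theorem 1(b) and (c)

Put $t_i=(K(\cdot,x_i)-\gamma)_+$ and $\varepsilon_i=\frac1N\int t_i$. By (F1), $0\le\varepsilon_i\le C/N$. From the definitions,
$$m_i=\delta_{x_i}+\Delta t_i,\qquad\frac1N\int K_i=-c_N-\varepsilon_i .\tag{24}$$

Let $d=2$, so that $G=K+c_N$. Integration by parts gives
$$\int\nabla K_i\cdot\nabla K_j=\int K_i\,dm_j+c_N+\varepsilon_i .$$
If $i=j$, then $\int K_i\,dm_i=\gamma$. If $i\ne j$, then near $B_j$ the function $K_i$ equals $K(\cdot,x_i)$ and has Laplacian $1/N$. So (24) gives $\int K_i\,dm_j=K(x_i,x_j)+\varepsilon_j$. Summing over $i$ and $j$,
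$$\int|\nabla U_N|^2=\sum_{i\ne j}G(x_i,x_j)+\frac{N\log N}{4\pi}+O(N).$$
By (22), the left side lies in $[0,CN]$. This proves (b).

In any dimension, (24) shows that $U_N+Nc_N$ has mean $-\sum_i\varepsilon_i\ge-C$. By (5) and Proposition 6,
$$N^{2/d-1}V_N\ge U_N+Nc_N\ge-C-\operatorname*{osc}_MU_N\ge-C(\log N)^6 .$$
This proves (c). ∎

## References

[Au] T. Aubin, *Some Nonlinear Problems in Riemannian Geometry*, Springer, 1998.

[BKMS] D. Bilyk, L. Kryvonos, R. W. Matzke, E. Saff, Energy, polarization, and separation of greedy sequences for Riesz and Green kernels, arXiv:2604.14326.

[BMMS] D. Bilyk, M. Mastrianni, R. W. Matzke, S. Steinerberger, Polarization and greedy energy on the sphere, arXiv:2302.13067.

[BS] L. Brown, S. Steinerberger, Positive-definite functions, exponential sums and the greedy algorithm: a curious phenomenon, arXiv:1908.11228.

[Ci] Logarithmic growth of Bernoulli energy for greedy sequences on the circle, preprint, arXiv:2612.03754.

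[De] Denktaş, Greedy $L^2$ sequences have logarithmic star discrepancy, with a Lean formalization, Zenodo, 2026, doi:10.5281/zenodo.24556273.

[G1] M. Gwóźdź, Green–Wasserstein inequality on compact surfaces, arXiv:2602.07843.

[G2] M. Gwóźdź, Uniform optimal-order Wasserstein quantisation, arXiv:2603.29600.

[Gr] C. Graham, Irregularity of distribution in Wasserstein distance, *J. Fourier Anal. Appl.* 26 (2020), Article 75.

[Gri] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/IP, 2009.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[La] S. Lang, *Introduction to Arakelov Theory*, Springer, 1988.

[LRY] E. H. Lieb, N. Rougerie, J. Yngvason, Local incompressibility estimates for the Laughlin phase, *Comm. Math. Phys.* 365 (2019).

[ST] M. Sodin, B. Tsirelson, Uniformly spread measures and vector fields, *J. Math. Sci.* 165 (2010).

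[St] S. Steinerberger, A Wasserstein inequality and minimal Green energy on compact manifolds, arXiv:1907.09023.

[Str] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

[TS] P. Talwai, D. Simchi-Levi, Nonparametric regression in Dirichlet spaces: a random obstacle approach, arXiv preprint, December 2024.
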